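\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=cyan,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\D{\mathbb{D}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\Ev{\mathbb{E}}
\def\Od{\mathbb{O}}
\def\OC{\mathcal{O}}
\def\ZC{\mathcal{Z}}
\def\fg{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\fm{\mathfrak{m}}
\def\fq{\mathfrak{q}}
\def\fs{\mathfrak{s}}
\def\fu{\mathfrak{u}}
\def\fz{\mathfrak{z}}
\def\fsl{\mathfrak{sl}}
\def\fso{\mathfrak{so}}
\def\fsp{\mathfrak{sp}}
\def\fsu{\mathfrak{su}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}

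\begin{document}

\title[Second cohomology of nilpotent orbits: a short proof]{A short computation of the second cohomology groups of nilpotent orbits in classical Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas, Chatterjee and Maity determined the second and first de Rham cohomology groups of the nilpotent orbits in the non-compact real forms of the classical simple Lie algebras. A short proof of their results is given, including their formula for homogeneous spaces of connected Lie groups. The embeddings of maximal compact subgroups, which they construct family by family, are replaced by a single operator that reverses the Jordan chains of the nilpotent element.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and earlier work}
A nilpotent adjoint orbit in a classical Lie algebra comes with a small amount of discrete data, namely a partition and some signatures \cite{SS}, \cite[\S 9.3]{CoM}. It is natural to try to read the Betti numbers of the orbit from these data. For complex simple Lie algebras the second Betti number was found by Biswas and Chatterjee \cite{BC}, in connection with the exactness of the Kostant--Kirillov form. Chatterjee and Maity \cite{CM} treated most orbits in the real exceptional algebras. The real classical algebras were treated by Biswas, Chatterjee and Maity \cite{BCM}, who later used the same method to describe the homotopy types of the orbits \cite{BCM1}.

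\subsection{Description of the results}
We reprove the main results of \cite{BCM} in their full generality. Theorem \ref{hom} describes $H^2(G/H,\R)$ and $H^1(G/H,\R)$ for a connected Lie group $G$ and a closed subgroup $H$ with finitely many components; this is \cite[Theorems 3.3, 3.6]{BCM}. Theorems \ref{sl}, \ref{su}, \ref{so}, \ref{skew} and \ref{sppq} give the second cohomology of all nilpotent orbits in the non-compact real forms of the classical simple Lie algebras, as in \cite[\S 4]{BCM}. Theorems \ref{H1complex} and \ref{H1} give the first cohomology, as in \cite[\S 5]{BCM}.

Neither a result of \cite{BCM} nor the classification of nilpotent orbits is used. In particular, for $\fso(p,2)$ we obtain a formula without listing the orbits. It covers one type of orbit that is absent from the list in the arXiv version of \cite{BCM}; see Remark \ref{list}.

\subsection{The underlying difficulty and the strategy}
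The orbit of a nilpotent element $X$ has the homotopy type of $M/K$, where $K\subset M$ are maximal compact subgroups of the centralizer of $X$ and of the ambient group. When $M$ is not semisimple, the cohomology depends on the position of $K$ in $M$. This is the main difficulty in \cite{BCM}. It is met there by building an adapted orthogonal or symplectic basis for each of $\fsu(p,q)$, $\fso(p,q)$, $\fso^*(2n)$ and $\fsp(n,\R)$, with cases according to the block sizes modulo $4$, and then writing out the matrices of $K$.

We avoid these bases. If the ambient group preserves a form, then $M$ is the centralizer of an operator $J$, which we call a polarization. In all such families a polarization commuting with $K$ is given by the same formula,
\[
J(X^iv)\,=\,(-1)^iX^{d-1-i}J_dv .
\]
Here $v$ starts a Jordan chain of length $d$, and $J_d$ is a polarization of the space of starting vectors. Since $J$ reverses the chains, only the middle terms of the chains of odd length contribute to $\tr(JA)$ for $A\in{\rm Lie}(K)$. This observation settles $\fsu(p,q)$, $\fso^*(2n)$ and $\fsp(n,\R)$. For $\fso(p,q)$ one reads off the eigenspaces of $J$ instead of its trace.

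The ingredients have a history. The forms on the spaces of starting vectors and the description of the centralizer go back to Springer and Steinberg \cite{SS}; see \cite[\S 9.3]{CoM}, and \cite[\S 3]{NP} for a recent account. Cartan involutions compatible with the decomposition into $\fsl_2$-isotypic components appear, in a complexified setting, in the work of Barbasch, Ma, Sun and Zhu \cite[\S 9]{BMSZ}. The formula for $J$ is also an analogue of Weil's formula for the Hodge star on a Lefschetz decomposition \cite{W}. What is added here is the use of this operator in place of the computations of \cite{BCM}.

For homogeneous spaces we use invariant forms, as \cite{BC} and \cite{BCM} do; see also \cite[\S 2.2]{LW} for the semisimple case. The argument is reduced to Whitehead's lemma and one exact sequence. Cartan's Koszul model, which is used in \cite{BCM2} for degrees three and four, is not needed.

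\subsection{Organization of the paper}
Section \ref{sec-background} lists the classical facts that are used. Homogeneous spaces are treated in Section \ref{sec-hom}. Sections \ref{sec-H2} and \ref{sec-H1} contain the second and the first cohomology of nilpotent orbits. Two standard lemmas on $\fsl_2(\R)$-triples are proved in the Appendix.

\section{Notation and background}\label{sec-background}

The Lie algebra of a Lie group is denoted by the matching German letter. We write $G^\circ$ for the identity component of $G$, $\fz(\fg)$ for the center of $\fg$, $\ZC_G(\cdot)$ for a centralizer, and $W^G$ for the fixed vectors in a $G$-module $W$. We put $b_i(\cdot):=\dim_\R H^i(\cdot,\R)$.

\subsection{Standard results on Lie groups}
The following facts are used.
\begin{enumerate}
\item[(a)] In a Lie group with finitely many components, every compact subgroup lies in a maximal one. The maximal compact subgroups are conjugate, and their inclusions are homotopy equivalences \cite[Ch.~XV, Theorem 3.1]{Ho}. By conjugacy, a maximal compact subgroup meets a closed normal subgroup in a maximal compact subgroup of the latter.

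\item[(b)] Let $G'\subset G$ be connected Lie groups with closed subgroups $H'$ and $H$ respectively, where $H'\subset H$. If $G'\hookrightarrow G$ and $H'\hookrightarrow H$ are homotopy equivalences, then $G'/H'\to G/H$ induces an isomorphism in cohomology. Indeed, it is a weak equivalence by the homotopy sequences of the two fibrations.

\item[(c)] If $K$ is a closed subgroup of a compact connected Lie group $M$, then $H^*(M/K,\R)$ is computed by the $M$-invariant forms \cite{CE}. These make up the subcomplex $(\wedge^\bullet(\fm/\fk)^*)^K$ of the Chevalley--Eilenberg complex $(\wedge^\bullet\fm^*,\partial)$.

\item[(d)] (Whitehead) If $\fs$ is semisimple, then every closed element of $\wedge^2\fs^*$ equals $\partial\lambda$ for a unique $\lambda\in\fs^*$; see \cite{CE}. Here $\partial\lambda(x,y)=-\lambda([x,y])$.
\end{enumerate}

\subsection{Hermitian forms and maximal compact subgroups}\label{sec-forms}
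Let $\D$ be $\R$, $\C$ or $\HH$ with its usual conjugation, and let $V$ be a finite dimensional right $\D$-vector space. Traces are taken over $\C$ if $\D=\C$, and over $\R$ otherwise. For $\epsilon=\pm1$, an {\it $\epsilon$-Hermitian form} on $V$ is a non-degenerate form, linear in the second variable, with $\langle y,x\rangle=\epsilon\overline{\langle x,y\rangle}$. Its isometry group is denoted by ${\rm U}(V)$. For $\D=\C$ and $\epsilon=-1$, its signature means that of $\sqrt{-1}\langle\cdot,\cdot\rangle$.

A {\it polarization} is an operator $J\in\End_\D V$ such that $J^2=\epsilon$ and $\langle x,Jy\rangle$ is a positive definite Hermitian form. Polarizations exist: in the usual normal form of $\langle\cdot,\cdot\rangle$, take the inverse of the Gram matrix. A polarization is an isometry, because $\langle Jx,Jy\rangle=\overline{\langle y,J^2x\rangle}=\langle x,y\rangle$. If $\epsilon=-1$, it therefore also lies in $\fu(V)$. If $\epsilon=1$, its eigenspaces $V^+$ and $V^-$ are positive and negative definite respectively.

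The adjoint of $g\in{\rm U}(V)$ for the form $\langle x,Jy\rangle$ is $J^{-1}g^{-1}J$. So, by the polar decomposition \cite[Ch.~I, \S 17]{Kn}, the centralizer ${\rm U}(V)^J$ of $J$ is a maximal compact subgroup of ${\rm U}(V)$. The pairs ${\rm U}(V)\supset{\rm U}(V)^J$ are the familiar ones:
\begin{equation}\label{table}
\begin{array}{c|c|c}
\D&\epsilon=1&\epsilon=-1\\ \hline
\R&{\rm O}(p,q)\supset{\rm O}(p)\times{\rm O}(q)&{\rm Sp}(n,\R)\supset{\rm U}(n)\\
\C&{\rm U}(p,q)\supset{\rm U}(p)\times{\rm U}(q)&{\rm U}(p,q)\supset{\rm U}(p)\times{\rm U}(q)\\
\HH&{\rm Sp}(p,q)\supset{\rm Sp}(p)\times{\rm Sp}(q)&{\rm SO}^*(2n)\supset{\rm U}(n)
\end{array}
\end{equation}

By a {\it classical group} $G$ we mean one of
\[
{\rm SL}_n(\R),\ \ {\rm SL}_n(\HH),\ \ {\rm SU}(p,q),\ \ {\rm SO}(p,q)^\circ,\ \ {\rm SO}^*(2n),\ \ {\rm Sp}(n,\R),\ \ {\rm Sp}(p,q),
\]
acting on its defining space $V$, with $\fg$ simple and non-compact. In particular $\fso(1,1)$ and $\fso(2,2)$ are excluded. We count ${\rm SL}_2(\R)$ as ${\rm Sp}(1,\R)$, so $n\geq3$ in the first family. The group $G$ is closed in $\End_\D V$. It is normal in ${\rm GL}(V)$ in the first two families, and in ${\rm U}(V)$ in the other five.

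\subsection{Partitions and signatures}\label{sec-data}
Let $G$ be classical, let $X\in\fg$ be nilpotent, and let $\OC_X$ be its $G$-orbit. By the Jacobson--Morozov theorem \cite[Theorem 9.2.1]{CoM} there are $H,Y\in\fg$ with $[H,X]=2X$, $[H,Y]=-2Y$ and $[X,Y]=H$. For $X=0$ take $H=Y=0$. For $d\geq1$ put
\[
L_d:=\{v\in V\mid Yv=0,\ Hv=(1-d)v\},\qquad t_d:=\dim_\D L_d .
\]
By the representation theory of $\fsl_2(\R)$, the map $X^{d-1}$ is injective on $L_d$, we have $X^dL_d=0$, and
\begin{equation}\label{chains}
V=\bigoplus_d\,\bigoplus_{i=0}^{d-1}X^iL_d .
\end{equation}
Thus $t_d$ is the number of Jordan blocks of size $d$. Let $\Ev$ and $\Od$ be the sets of even and of odd integers $d$ with $t_d>0$. A family of operators $A_d\in\End_\D L_d$ is identified with the operator on $V$ sending $X^iv$ to $X^iA_dv$ for $v\in L_d$. When $G\subset{\rm U}(V)$, put
\[
(v,u)_d:=\langle v,X^{d-1}u\rangle,\qquad v,u\in L_d .
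\]

\begin{lemma}\label{centralizer}
The operators $(A_d)$ are exactly those commuting with $X,H,Y$. If $G\subset{\rm U}(V)$, then for $v\in L_d$ and $u\in L_{d'}$,
\begin{equation}\label{pairing}
\langle X^iv,X^ju\rangle=\begin{cases}(-1)^i(v,u)_d&\text{if }d=d'=i+j+1,\\0&\text{otherwise.}\end{cases}
\end{equation}
The form $(\cdot,\cdot)_d$ is then $(-1)^{d-1}\epsilon$-Hermitian, and $\ZC_{{\rm U}(V)}(X,H,Y)=\prod_d{\rm U}(L_d)$.
\end{lemma}

\begin{lemma}\label{retract}
The group $Z:=\ZC_G(X,H,Y)$ is a deformation retract of $\ZC_G(X)$.
\end{lemma}

Both lemmas are proved in the Appendix. Whenever $(\cdot,\cdot)_d$ has a signature, it is denoted by $(p_d,q_d)$. The integers $t_d,p_d,q_d$ are those recorded by the signed Young diagram of $\OC_X$, with the sign conventions of \cite{BCM}.

\section{The second and first cohomology of homogeneous spaces}\label{sec-hom}

\begin{theorem}\label{hom}
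Let $H$ be a closed subgroup, with finitely many components, of a connected Lie group $G$. Let $K\subset M$ be maximal compact subgroups of $H$ and $G$, and put $\fq:=\fm/([\fm,\fm]+\fk)$. Then
\[
H^2(G/H,\R)\simeq\wedge^2\fq^*\oplus\big[(\fz(\fk)\cap[\fm,\fm])^*\big]^{K/K^\circ},\qquad H^1(G/H,\R)\simeq\fq^* .
\]
\end{theorem}

\begin{proof}
By (a) and (b) we may replace $G/H$ by $M/K$ and use the complex in (c). Put $\fs:=[\fm,\fm]$, so that $\fm=\fz(\fm)\oplus\fs$. If $\omega\in\wedge^2\fm^*$ is closed and $z$ is central, the equation $\partial\omega(x,y,z)=0$ reads $\omega([x,y],z)=0$. So $\omega$ is the sum of a form on $\fz(\fm)$ and a closed form on $\fs$. By (d), the closed $2$-forms on $\fm$ are exactly the sums
\[
\omega=\alpha+\partial\lambda,\qquad\alpha\in\wedge^2(\fm/\fs)^*,\quad\lambda\in\fs^*,
\]
and $\alpha,\lambda$ are determined by $\omega$. The connected group $M$ acts trivially on $\fm/\fs$, so $\omega$ is $K$-invariant if and only if $\lambda$ is. In that case $\lambda([\fk,\fm])=0$, so $\omega$ descends to $\fm/\fk$ if and only if $\alpha$ does. The $2$-cocycles in (c) therefore form the space $\wedge^2\fq^*\oplus\partial\big((\fs^*)^K\big)$.

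The differential of a $1$-form $\mu$ is $\partial(\mu|_\fs)$. Hence $H^1\simeq\ker\rho$ and $H^2\simeq\wedge^2\fq^*\oplus\coker\rho$, where $\rho\colon((\fm/\fk)^*)^K\to(\fs^*)^K$ is restriction. As $K$ is compact, the sequence
\[
0\longrightarrow\fq^*\longrightarrow(\fm/\fk)^*\longrightarrow\fs^*\longrightarrow(\fk\cap\fs)^*\longrightarrow0
\]
stays exact on taking $K$-invariants. Thus $\ker\rho=\fq^*$ and $\coker\rho\simeq((\fk\cap\fs)^*)^K$. This is the stated summand, because real $K$-modules are self-dual and $\fk^K=\fz(\fk)^{K/K^\circ}$.
\end{proof}

For computations it is convenient to introduce three integers:
\[
h:=\dim\fz(\fm),\qquad c(K):=\dim\fk^K,\qquad r:=\operatorname{rank}\big(\fk\longrightarrow\fm/[\fm,\fm]\big).
\]
Only $r$ depends on the position of $K$ in $M$, and $0\leq r\leq h$.

\begin{corollary}\label{betti}
If $h\leq1$, then $b_2(G/H)=c(K)-r$ and $b_1(G/H)=h-r$.
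\end{corollary}

\begin{proof}
We have $\dim\fq=h-r\leq1$, so $\wedge^2\fq^*=0$. Also $K$ acts trivially on $\fk/(\fk\cap\fs)\subset\fm/\fs$, so $\dim(\fk\cap\fs)^K=c(K)-r$.
\end{proof}

\section{Second cohomology groups of nilpotent orbits}\label{sec-H2}

Throughout this section $G$ is classical, $X\in\fg$ is an arbitrary nilpotent element, and the notation of Section \ref{sec-data} is in force.

\subsection{Preparatory results}
The groups ${\rm SL}_n(\R)$ and ${\rm SL}_n(\HH)$ have maximal compact subgroups ${\rm SO}(n)$ and ${\rm Sp}(n)$. Together with \eqref{table} this gives $h=1$ for
\begin{equation}\label{hermitian}
\fsu(p,q),\quad\fso(p,2),\quad\fso(2,q),\quad\fso^*(2n),\quad\fsp(n,\R),
\end{equation}
and $h=0$ otherwise. The group $Z$ is open in a real algebraic group, so it has finitely many components. By Lemma \ref{retract} and (b), $\OC_X$ has the cohomology of $G/Z$. Hence, for maximal compact subgroups $K\subset M$ of $Z$ and $G$,
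\begin{equation}\label{main}
b_2(\OC_X)=c(K)-r,\qquad b_1(\OC_X)=h-r .
\end{equation}

For a finite family of non-negative integers $n_i$, put $\delta(n_i)=1$ if exactly one of them is non-zero and that one equals $2$. Put $\delta(n_i)=0$ otherwise. The prefix $S$ on a product of orthogonal groups means that the product of the determinants is $1$.

\begin{lemma}\label{count}
The number $c$ is additive on direct products. It equals $1$ for ${\rm U}(n)$ with $n\geq1$, it equals $0$ for ${\rm O}(n)$ and ${\rm Sp}(n)$, and it equals $\delta(n_i)$ for $S(\prod_i{\rm O}(n_i))$.
\end{lemma}

\begin{proof}
Only the orthogonal groups need comment. The center of $\bigoplus_i\fso(n_i)$ is the sum of the terms with $n_i=2$, and a reflection in ${\rm O}(2)$ acts on $\fso(2)$ by $-1$. Such a reflection is a component of an element of $S(\prod_i{\rm O}(n_i))$ exactly when another $n_j$ is non-zero.
\end{proof}

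The next proposition supplies what we need about the position of $K$ in $M$.

\begin{proposition}\label{key}
Suppose that $G\subset{\rm U}(V)$. Choose a polarization $J_d$ of each $L_d$, put $\widetilde K:=\prod_d{\rm U}(L_d)^{J_d}$, and define
\begin{equation}\label{J}
J(X^iv):=(-1)^iX^{d-1-i}J_dv,\qquad v\in L_d,\quad0\leq i<d .
\end{equation}
Then $J$ is a polarization of $V$ commuting with $\widetilde K$. The groups $K:=G\cap\widetilde K$ and $M:=G\cap{\rm U}(V)^J$ are maximal compact in $Z$ and $G$, and $K\subset M$. For $A=(A_d)$,
\begin{equation}\label{trace}
\tr A=\sum_dd\,\tr A_d,\qquad\tr(JA)=\sum_{d\in\Od}(-1)^{(d-1)/2}\tr(J_dA_d).
\end{equation}
\end{proposition}

\begin{proof}
We have $J^2X^iv=(-1)^{d-1}X^iJ_d^2v=\epsilon X^iv$. By \eqref{pairing}, the summands in \eqref{chains} are mutually orthogonal for the form $\langle x,Jy\rangle$, and
\[
\langle X^iv,JX^iu\rangle=(v,J_du)_d,\qquad v,u\in L_d .
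\]
So $J$ is a polarization, and it commutes with $\widetilde K$ by its definition. By Lemma \ref{centralizer}, $\widetilde K$ is maximal compact in $\ZC_{{\rm U}(V)}(X,H,Y)$. Since $G$ is normal in ${\rm U}(V)$, the assertions on $K$ and $M$ follow from (a).

The first trace is clear from \eqref{chains}. The operator $JA$ maps $X^iL_d$ to $X^{d-1-i}L_d$, so only the summands with $2i=d-1$ contribute to its trace. On these it acts as $(-1)^iJ_dA_d$.
\end{proof}

These $K$ and $M$ are used from now on whenever $G\subset{\rm U}(V)$. For $\fsu(p,q)$, $\fso^*(2n)$ and $\fsp(n,\R)$ we have
\begin{equation}\label{criterion}
r=0\quad\Longleftrightarrow\quad\tr(JA)=0\ \text{ for all }A\in\fk .
\end{equation}
Indeed, $J$ commutes with $\fm$, so $A\mapsto\tr(JA)$ vanishes on the hyperplane $[\fm,\fm]$. It does not vanish on $\fm$: for $\fsu(p,q)$ it equals $2\tr(A|_{V^+})$, and in the other two cases it is non-zero at $A=J$.

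\subsection{Nilpotent orbits in \texorpdfstring{$\fsl_n(\R)$ and $\fsl_n(\HH)$}{sl(n,R) and sl(n,H)}}

\begin{theorem}\label{sl}
For $\fsl_n(\R)$ with $n\geq3$, we have $b_2(\OC_X)=1$ if $\Od$ consists of a single integer $d$ and $t_d=2$, and $b_2(\OC_X)=0$ otherwise. For $\fsl_n(\HH)$ we have $b_2(\OC_X)=0$.
\end{theorem}

\begin{proof}
Here $r=h=0$, and $Z=G\cap\prod_d{\rm GL}(L_d)$ by Lemma \ref{centralizer}. By (a),
\[
K\simeq\prod_{d\in\Ev}{\rm O}(t_d)\times S\Big(\prod_{d\in\Od}{\rm O}(t_d)\Big)\qquad\text{or}\qquad K\simeq\prod_d{\rm Sp}(t_d)
\]
in the two cases. Apply Lemma \ref{count} and \eqref{main}.
\end{proof}

\subsection{Nilpotent orbits in \texorpdfstring{$\fsu(p,q)$}{su(p,q)}}
Put $l:=\#\{d\mid p_d>0\}+\#\{d\mid q_d>0\}$.

\begin{theorem}\label{su}
For $\fsu(p,q)$, if $\Od=\emptyset$ or $l=1$, then $r=0$ and $b_2(\OC_X)=l-1$. Otherwise $r=1$ and $b_2(\OC_X)=l-2$.
\end{theorem}

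\begin{proof}
The group $\widetilde K$ is a product of $l$ unitary groups, one for each non-zero eigenspace of each $J_d$. Since $\widetilde\fk=\fk\oplus\sqrt{-1}\,\R\,{\rm Id}$, the center of $\fk$ is a hyperplane in that of $\widetilde\fk$. The latter is fixed by $\widetilde K$, so $c(K)=l-1$.

The subalgebra $\fk$ is the kernel of $\tr$ on $\widetilde\fk$. So by \eqref{criterion}, $r=0$ if and only if $\tr(JA)$ is a constant multiple of $\tr A$ on $\widetilde\fk$. Formula \eqref{trace} writes both as combinations of the traces on the $l$ eigenspaces, which are linearly independent. The ratio of the two coefficients is $0$ for an eigenspace with $d$ even, and $\pm(-1)^{(d-1)/2}/d$ for $L_d^\pm$ with $d$ odd. The non-zero ratios are pairwise distinct. Hence all $l$ ratios agree exactly when $\Od=\emptyset$ or $l=1$. Now apply \eqref{main}.
\end{proof}

\subsection{Nilpotent orbits in \texorpdfstring{$\fso(p,q)$}{so(p,q)}}
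Put $\delta_+:=\delta\big((p_d)_{d\in\Od}\big)$ and $\delta_-:=\delta\big((q_d)_{d\in\Od}\big)$.

\begin{theorem}\label{so}
For $\fso(p,q)$ the following hold.
\begin{enumerate}
\item If $p\neq2$ and $q\neq2$, then $r=0$ and $b_2(\OC_X)=\#\Ev+\delta_++\delta_-$.
\item If $p\neq2$ and $q=2$, then $r=\#\Ev+\delta_-$ and $b_2(\OC_X)=\delta_+$.
\item If $p=2$ and $q\neq2$, then $r=\#\Ev+\delta_+$ and $b_2(\OC_X)=\delta_-$.
\end{enumerate}
\end{theorem}

\begin{proof}
We read the $\widetilde K$-modules $V^\pm$ from \eqref{J}. Each pair of distinct summands $X^iL_d$, $X^{d-1-i}L_d$ is interchanged by $J$, so it contributes one copy of $L_d$ to each of $V^+$ and $V^-$. For odd $d$, the operator $J$ acts on the middle summand as $(-1)^{(d-1)/2}J_d$. Therefore
\begin{equation}\label{eigenspaces}
V^\pm\simeq\bigoplus_{d\in\Ev}L_d^{\oplus d/2}\ \oplus\ \bigoplus_{d\in\Od}\Big((L_d^\pm)^{\oplus a_d}\oplus(L_d^\mp)^{\oplus(d-a_d)}\Big),
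\end{equation}
where $a_d$ is whichever of $(d-1)/2$ and $(d+1)/2$ is odd. Note that $d-a_d$ is even.

Since $M={\rm SO}(V^+)\times{\rm SO}(V^-)$, the group $K$ consists of the elements of $\widetilde K$ with determinant $1$ on both $V^+$ and $V^-$. For even $d$ the space $L_d$ is symplectic, and the corresponding factor ${\rm U}(t_d/2)$ is connected. So \eqref{eigenspaces} gives
\[
K\simeq\prod_{d\in\Ev}{\rm U}(t_d/2)\times S\Big(\prod_{d\in\Od}{\rm O}(p_d)\Big)\times S\Big(\prod_{d\in\Od}{\rm O}(q_d)\Big).
\]
Thus $c(K)=\#\Ev+\delta_++\delta_-$. This proves (1), where $h=0$.

In (2) we have $\fm/[\fm,\fm]=\fso(V^-)$, so $r$ is the dimension of the image of $\fk$ in $\fso(V^-)$. The space $L_d^+$ has even multiplicity in the plane $V^-$, so it can occur there only if $p_d\leq1$. Hence each $\fso(p_d)$ acts trivially on $V^-$. The complementary ideal
\[
\bigoplus_{d\in\Ev}\fu(t_d/2)\oplus\bigoplus_{d\in\Od}\fso(q_d)
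\]
acts faithfully by \eqref{eigenspaces}, so its dimension is $r$. Moreover \eqref{eigenspaces} gives $\sum_{d\in\Ev}t_d+\sum_{d\in\Od}q_d\leq2$. The two sums in the ideal therefore have dimensions $\#\Ev$ and $\delta_-$. Now \eqref{main} proves (2), and (3) follows by changing the sign of the form.
\end{proof}

\subsection{Nilpotent orbits in \texorpdfstring{$\fso^*(2n)$ and $\fsp(n,\R)$}{so*(2n) and sp(n,R)}}

\begin{theorem}\label{skew}
For $\fso^*(2n)$ and $\fsp(n,\R)$, if $\Od=\emptyset$, then $r=0$ and $b_2(\OC_X)=0$. Otherwise $r=1$ and $b_2(\OC_X)=\#\Od-1$.
\end{theorem}

\begin{proof}
Here $\epsilon=-1$ and $K=\widetilde K$. By \eqref{table}, each odd $d$ contributes one unitary group to $K$, and each even $d$ contributes ${\rm Sp}(p_d)\times{\rm Sp}(q_d)$ or ${\rm O}(p_d)\times{\rm O}(q_d)$. So $c(K)=\#\Od$. If $\Od=\emptyset$, then $r=0$ by \eqref{trace} and \eqref{criterion}. If $d\in\Od$, let $A\in\fk$ have $A_d=J_d$ and all other components zero. Then $\tr(JA)=\pm\dim_\R L_d\neq0$, so $r=1$. Now apply \eqref{main}.
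\end{proof}

\subsection{Nilpotent orbits in \texorpdfstring{$\fsp(p,q)$}{sp(p,q)}}

\begin{theorem}\label{sppq}
For $\fsp(p,q)$ we have $b_2(\OC_X)=\#\Ev$.
\end{theorem}

\begin{proof}
Here $r=h=0$, and $K\simeq\prod_{d\in\Ev}{\rm U}(t_d)\times\prod_{d\in\Od}\big({\rm Sp}(p_d)\times{\rm Sp}(q_d)\big)$ by \eqref{table}. Apply Lemma \ref{count} and \eqref{main}.
\end{proof}

\section{First cohomology groups of nilpotent orbits}\label{sec-H1}

No further computation is needed in degree one.

\begin{theorem}\label{H1complex}
Every nilpotent orbit in a complex simple Lie algebra has $b_1=0$.
\end{theorem}

\begin{proof}
The stabilizer in the adjoint group is algebraic, so it has finitely many components. The algebra $\fm$ is a compact real form, so $h=0$. Apply Corollary \ref{betti}.
\end{proof}

\begin{theorem}\label{H1}
Let $G$ be classical and let $X\in\fg$ be nilpotent. Then $b_1(\OC_X)=1$ in the following cases, and $b_1(\OC_X)=0$ in all others:
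\begin{enumerate}
\item $\fg=\fsu(p,q)$, and either $\Od=\emptyset$ or $l=1$;
\item $\fg=\fso(p,2)$, $\Ev=\emptyset$ and $\delta_-=0$;
\item $\fg=\fso(2,q)$, $\Ev=\emptyset$ and $\delta_+=0$;
\item $\fg=\fso^*(2n)$ or $\fsp(n,\R)$, and $\Od=\emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{main}, $b_1=1-r$ for the algebras in \eqref{hermitian}, and $b_1=0$ for the rest. The values of $r$ are given in Theorems \ref{su}, \ref{so} and \ref{skew}.
\end{proof}

In particular, the non-zero nilpotent orbits in $\fsl_2(\R)=\fsp(1,\R)$, $\fso(1,2)$ and $\fso(2,1)$ have $b_1=1$ and $b_2=0$.

\begin{remark}\label{list}
For $\fso(p,2)$ with $p>2$, the results of \cite{BCM} are stated orbit by orbit. Theorems \ref{so} and \ref{H1} give the following values, where the unlisted $p_d,q_d$ are zero.
\[
\begin{array}{l|l|c|l}
\text{partition}&\text{signatures}&b_1&b_2\\ \hline
{[1^{p-1},3]}&p_1=p-1,\ p_3=1&1&0\\
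{[1^{p-1},3]}&p_1=p-2,\ q_1=q_3=1&1&1\text{ if }p=4,\text{ else }0\\
{[1^{p-3},5]}&p_1=p-3,\ p_5=1&1&0\\
{[1^{p-2},2^2]}&p_1=p-2&0&1\text{ if }p=4,\text{ else }0\\
{[1^{p-4},3^2]}&p_1=p-4,\ q_3=2&0&1\text{ if }p=6,\text{ else }0
\end{array}
\]
The first four rows agree with cases {\bf a}.1--{\bf a}.4 in the arXiv version of \cite[\S 4.5]{BCM}. The last row is not listed there. It occurs for every $p\geq4$: write $\R^{p,2}=\R^{2,1}\oplus\R^{2,1}\oplus\R^{p-4,0}$, and take a non-zero nilpotent element of $\fso(2,1)$ on each of the first two summands. The same applies to $\fso(2,q)$ after changing the sign of the form.
\end{remark}

\section*{Appendix. Basic results on \texorpdfstring{$\fsl_2(\R)$}{sl(2,R)}-triples}

\begin{proof}[Proof of Lemma \ref{centralizer}]
An operator commuting with $X,H,Y$ preserves each $L_d$, so by \eqref{chains} it has the form $(A_d)$. Conversely, for $v\in L_d$ the operators $H$ and $Y$ send $X^iv$ to $(2i+1-d)X^iv$ and $i(d-i)X^{i-1}v$. So every $(A_d)$ commutes with $X,H,Y$.

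Now let $G\subset{\rm U}(V)$, $v\in L_d$ and $u\in L_{d'}$. As $X$ is skew-adjoint,
\[
\langle X^iv,X^ju\rangle=(-1)^i\langle v,X^{i+j}u\rangle=(-1)^j\langle X^{i+j}v,u\rangle .
\]
This vanishes unless $i+j+1\leq\min(d,d')$. As $H$ is skew-adjoint, it also vanishes unless the two weights are opposite, that is, unless $2(i+j+1)=d+d'$. This proves \eqref{pairing}, and the display also gives $(u,v)_d=(-1)^{d-1}\epsilon\overline{(v,u)_d}$. By \eqref{pairing}, each $(\cdot,\cdot)_d$ is non-degenerate, and $(g_d)$ is an isometry of $V$ exactly when each $g_d$ is an isometry of $L_d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{retract}]
Let $g\in\ZC_G(X)$. In the $\fsl_2(\R)$-module $\End_\D V$ the element $g$ is killed by $X$. So $g=\sum_{j\geq0}g^{(j)}$, where $g^{(j)}$ is killed by $X$ and has weight $j$, and $g^{(0)}$ commutes with $X,H,Y$. Put $g(s):=\sum_js^jg^{(j)}$ for $0\leq s\leq1$. For $s>0$ this is the conjugate of $g$ by $\exp((\log s)H)\in G$. Since $G$ is closed in $\End_\D V$, we get $g(s)\in\ZC_G(X)$ for all $s$. Finally $g(1)=g$, $g(0)\in Z$, and $g(s)=g$ whenever $g\in Z$.
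\end{proof}

\end{document}
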